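\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{cor}[master]{Corollary}
\newtheorem{claim}[master]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\newtheorem{observation}[master]{Observation}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\res}{\upharpoonright}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\cat}{{}^\frown}
\begin{document}
\title{Absorbing ideals and Laver forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Borel equivalence relations, Laver trees, canonization, submeasures, Silver dichotomy.}
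\subjclass[2020]{03E15, 03E05.}
\begin{abstract}
Doucha proved that an equivalence relation on a Laver tree which is Borel reducible to the relation given by an $F_\sigma$ $P$-ideal becomes the identity or the full relation on a Laver subtree. We extend this to a larger class of Borel ideals, called absorbing. For fragmented ideals and for generalized density ideals we show that absorption is also necessary. Thus the theorem holds for the trace of the null ideal and for the Louveau--Veli\v{c}kovi\'c ideals, and fails for the density zero ideal.

We also give a necessary and sufficient condition that applies to every Borel equivalence relation, and we prove the associated Silver dichotomy in ZFC.
\end{abstract}
\maketitle

\section*{Introduction}
We study how far total canonization on Laver trees, in the sense of Kanovei, Sabok and Zapletal \cite{KSZ}, extends among Borel equivalence relations.

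Throughout, equivalence relations are Borel and $\leq_B$ is Borel reducibility. We identify $\mathcal P(\omega)$ with $2^\omega$ and $n$ with $\{0,\dots,n-1\}$. Ideals on $\omega$ contain the finite sets, and $aE_\I b$ means $a\sd b\in\I$. In a Laver tree $T\subseteq\omega^{<\omega}$ every sequence is comparable with the stem, and those extending the stem have infinitely many immediate successors. We write $[T]$ for the set of branches and $S\leq T$ for a Laver subtree.

Call an equivalence relation $F$ \emph{totally canonized} if for every Laver tree $T$ and every $E\leq_B F$ on $[T]$ there is $S\leq T$ such that $E\res[S]$ is $\mathrm{id}([S])$ or $[S]\times[S]$. Relations classifiable by countable structures have this property \cite{KSZ}. Doucha \cite{Do} proved it for $E_\I$ when $\I$ is an $F_\sigma$ $P$-ideal. An example of Zapletal shows that $E_{\ell_\infty}$ does not have it, see \cite{Do,KSZ}. We replace Doucha's hypothesis by the following weaker one.

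\begin{defin}\label{abs}
Consider sequences $(n_k,e_k)_{k\in\omega}$ with $n_0<n_1<\dots$ in $\omega$ and $e_k\subseteq\omega$. The \emph{trace} and the \emph{hulls} of such a sequence are
$$t=\bigcup_{k} \big(e_k\cap[n_k,n_{k+1})\big),\qquad H_j=\bigcup_{k\geq j}(e_k\setminus n_k).$$
For an arbitrary integer-valued function $\nu$, the sequence is \emph{$\nu$-sparse} if $n_{k+1}>\nu(n_0,e_0,\dots,n_k,e_k)$ for all $k$.

A Borel ideal $\I$ is \emph{absorbing} if there are a function $\nu$ and a Borel submeasure $\|\cdot\|$ on $\mathcal P(\omega)$ with $\I=\{a:\|a\|=0\}$ such that $\|H_j\|\to0$ for every $\nu$-sparse sequence whose trace is in $\I$.
\end{defin}

Our main result is the following.

\begin{thm}\label{intromain}
If $\I$ is an absorbing Borel ideal, then $E_\I$ is totally canonized.
\end{thm}

Every $F_\sigma$ $P$-ideal is absorbing. So are $\Fin(\mu)$ and $\Exh(\mu)$ for every submodular lower semicontinuous submeasure $\mu$ (Proposition \ref{submod}).

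For two classical families of ideals the theorem is best possible. Partition $\omega$ into consecutive finite intervals $I_n$, let $\mu_n$ be a finite submeasure on $I_n$, and put $\mu(a)=\sup_n\mu_n(a\cap I_n)$ and $\|a\|_\mu=\limsup_n\mu_n(a\cap I_n)$. The ideals $\Fin(\mu)=\{a:\|a\|_\mu<\infty\}$ are the \emph{fragmented} $F_\sigma$ ideals, and the ideals $\Exh(\mu)=\{a:\|a\|_\mu=0\}$ are the \emph{generalized density} ideals. For $r>0$ let
$$\gamma(r)=\sup\{\|e_1\cup\dots\cup e_l\|_\mu:\ l\in\omega,\ \|e_i\|_\mu\leq r\text{ for all }i\}.$$

\begin{thm}\label{block}
Let $\mu$ be as above and let $\I$ be $\Fin(\mu)$ or $\Exh(\mu)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $E_\I$ is totally canonized.
\item $\I$ is absorbing.
\item $\gamma(r)<\infty$ for all $r$, in the case of $\Fin(\mu)$; $\lim_{r\to0}\gamma(r)=0$, in the case of $\Exh(\mu)$.
\end{enumerate}
\end{thm}

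For $\Fin(\mu)$, condition (iii) restates the notion of a gradually fragmented ideal, introduced by Hru\v{s}\'ak, Rojas-Rebolledo and Zapletal \cite{HRZ} in their study of cofinalities.

Both theorems come from a dichotomy for arbitrary Borel equivalence relations on Laver trees, which also yields an exact criterion for total canonization (Theorem \ref{crit}). In Section 3 we deduce closure properties, and we show that Doucha's theorem extends neither to $E_{c_0}$ nor to all $F_\sigma$ orbit equivalence relations. Finally, the Silver dichotomy in \cite[Theorem 3.2]{Do} assumes that $\omega_1^{L[x]}<\omega_1$ for all reals $x$, and the need for this assumption is left open there. We remove it.

Absorption is not necessary for arbitrary Borel ideals, as $\Fin\times\Fin$ shows. We do not settle whether it is necessary for the $F_\sigma$ ideals and analytic $P$-ideals not covered by Theorem \ref{block}. For those, our only exact criterion is the less explicit Theorem \ref{crit}.

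\section{Preliminaries}
We first collect what we need about submeasures and Laver trees.

Lower semicontinuous (lsc) submeasures are assumed to be finite on finite sets. For such a $\mu$ let $\|a\|_\mu=\lim_n\mu(a\setminus n)$, $\Fin(\mu)=\{a:\mu(a)<\infty\}$ and $\Exh(\mu)=\{a:\|a\|_\mu=0\}$. This agrees with the notation above. When we check Definition \ref{abs}, the submeasure $\|\cdot\|$ will be $\|\cdot\|_\mu$ for $\Exh(\mu)$. For $\Fin(\mu)$ it will be $0$ on the ideal and $1$ elsewhere.

\begin{thm}[Mazur \cite{Ma}, Solecki \cite{So}]\label{repr}
Every $F_\sigma$ ideal is $\Fin(\mu)$, and every analytic $P$-ideal is $\Exh(\mu)$, for some lsc submeasure $\mu$. For an $F_\sigma$ $P$-ideal one can take $\mu$ with $\Fin(\mu)=\Exh(\mu)$ equal to the ideal.
\end{thm}

By a \emph{node} of a Laver tree $T$ we always mean an element extending the stem, possibly the stem itself. We put $\suc_T(s)=\{i:s\cat i\in T\}$ and let $T_s$ consist of the elements of $T$ comparable with $s$. A \emph{direct extension} $S\leq_0T$ is a Laver subtree with the same stem. A Laver tree $S$ is \emph{independent} for $E$ if $E\res[S]=\mathrm{id}([S])$.

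The Laver ideal is the $\sigma$-ideal generated by the sets $\{x\in\omega^\omega:\exists^\infty n\ x(n)<g(x\res n)\}$, for $g:\omega^{<\omega}\to\omega$. A Borel set is outside this ideal exactly when it contains $[T]$ for some Laver tree $T$ \cite{Zap}. A relation is \emph{in the spectrum} of the Laver ideal if for some $T$ it is bireducible with its restriction to $[S]$ for every $S\leq T$.

A \emph{system of ultrafilters} on $T$ assigns a nonprincipal ultrafilter $U_s$ on $\suc_T(s)$ to every node $s$. A subtree $S\leq T$ is \emph{large} if $\suc_S(s)\in U_s$ for all its nodes $s$. The next fact is standard; compare \cite{Mi}.

\begin{fact}\label{ultra}
Given a system of ultrafilters on $T$ and a Borel set $A\subseteq[T]$, there is a large $S\leq_0T$ with $[S]\subseteq A$ or $[S]\cap A=\emptyset$.
\end{fact}
\begin{proof}
Starting at the stem, let player I repeatedly play a set from the ultrafilter of the current node, and let II extend the node by an element of that set. II wins if the resulting branch is in $A$. By Martin's theorem, Borel games on arbitrary sets are determined \cite[20.5]{Ke}. A winning strategy for I directly gives a large tree missing $A$.

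Suppose II has a winning strategy, and consider a position consistent with it. The answers of II to the possible moves of I form a set that meets every member of the ultrafilter, and therefore belongs to it. Fix for each answer one move of I that provokes it. Doing this recursively gives a large tree with all branches in $A$.
\end{proof}

From the known canonization results we use only the smooth case.

\begin{thm}[\cite{KSZ}; see {\cite[Corollary 1.5]{Do}}]\label{smooth}
Every Borel function from $[T]$ to a Polish space is constant or injective on $[S]$ for some $S\leq T$.
\end{thm}

The following normal form is essentially the first step of the proof in \cite{Do}.

\begin{lem}\label{normal}
Let $f:[T]\to2^\omega$ be Borel. There are $S\leq_0T$, sets $a_s\subseteq\omega$ and integers $\ell(s\cat i)>|s|$, for nodes $s$ of $S$ and $i\in\suc_S(s)$, such that $\lim_i\ell(s\cat i)=\infty$ and
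$$f(x)\cap\ell(s\cat i)=a_s\cap\ell(s\cat i)\quad\text{for all }x\in[S_{s\cat i}].$$
In particular $f$ is continuous on $[S]$.
\end{lem}
\begin{proof}
We thin out the tree level by level. At a node $s$ of the current tree $T'$, use Fact \ref{ultra} to find $T'_s\geq_0S^0\geq_0S^1\geq_0\dots$ such that $f(x)\cap m$ is constant on $[S^m]$. These constants are the initial segments of one set $a_s$. For $m>|s|$ choose increasing $i_m\in\suc_{S^m}(s)$, put $\ell(s\cat i_m)=m$, and replace $T'_s$ by $\bigcup_{m>|s|} S^m_{s\cat i_m}$. Each level is changed only finitely often, so the limit is a Laver tree.
\end{proof}

Our counterexamples use interlacing branches. This idea is behind Zapletal's example, and also behind Kalton's interlacing graphs \cite{Kal}, whose connection with the summing basis of $c_0$ is well known. Let $T^\uparrow$ be the tree of strictly increasing sequences, and for $x\in[T^\uparrow]$ let $c_x(n)=|\{k:x(k)\leq n\}|$.

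\begin{observation}\label{inter}
Let $S\leq T^\uparrow$.
\begin{enumerate}[(a)]
\item There are distinct $x,y\in[S]$ with $|c_x(n)-c_y(n)|\leq1$ for all $n$. Indeed, extend $x$ and $y$ alternately, each time by a number above all those used before.
\item Given $k_0<k_1<\dots$ and infinite sets $N_i\subseteq\omega$, there are $x,y\in[S]$ and integers $m_i\to\infty$ such that $m_i\in N_i$, $c_y(m_i)=k_i$ and $c_x(m_i)=k_{i+1}$ for all large $i$. Indeed, when both have length $k_i$, extend $x$ to length $k_{i+1}$ and choose $m_i\in N_i$ above all numbers used so far. From then on use only entries above $m_i$, beginning by extending $y$ to length $k_{i+1}$.
\end{enumerate}
\end{observation}

\section{Main result}
Written out in full, Theorem \ref{intromain} reads as follows.

\begin{thm}\label{main}
Suppose that $\I$ is an absorbing Borel ideal and $E\leq_BE_\I$ is an equivalence relation on the branches of a Laver tree $T$. Then some $S\leq T$ is independent for $E$ or has all its branches in one $E$-class.
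\end{thm}

We do not try to construct the independent tree directly. We show that if there is none, then equivalent pairs of branches can be produced by a rule that says which of the two branches is to be extended next. This is a concrete counterpart of the ergodic case of the trichotomy theorem of \cite{KSZ}.

\begin{defin}
A \emph{shuffle} in $T$ consists of a system of ultrafilters $(U_s)$ on $T$, a nonempty tree $P\subseteq\omega^{<\omega}$ and, for each $p\in P$, two nodes $p^0,p^1$ of $T$ and a \emph{side} $d(p)\in\{0,1\}$. We require the following, where $d=d(p)$.
\begin{enumerate}[(1)]
\item $\suc_P(p)\in U_{p^d}$.
\item If $q=p\cat i\in P$, then $q^d=p^d\cat i$ and $q^{1-d}=p^{1-d}$.
\item Along every $z\in[P]$ both sides occur infinitely often.
\end{enumerate}
Each $z\in[P]$ determines branches $z^0=\bigcup_k(z\res k)^0$ and $z^1=\bigcup_k(z\res k)^1$ of $T$. The shuffle \emph{lies in} $E$ if $z^0Ez^1$ for all $z\in[P]$.
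\end{defin}

\begin{lem}\label{dich}
Let $E$ be a Borel equivalence relation on $[T]$. If no direct extension of $T$ is independent, then some shuffle in $T$ lies in $E$.
\end{lem}
\begin{proof}
Fix a system of ultrafilters. For a node $r$ consider the following game $G_r$. There are two current nodes, on sides $0$ and $1$, both initially equal to $r$. In each round II names a side, with current node $s$, say. Then I plays $A\in U_s$, and II replaces $s$ by $s\cat i$ for some $i\in A$. II wins if each side is named infinitely often and the two resulting branches are $E$-equivalent. The game is Borel, hence determined.

If II has a winning strategy in some $G_r$, the second half of the proof of Fact \ref{ultra} turns it into a shuffle lying in $E$. Here $P$ records the numbers played by II, and $d$ records the sides that the strategy names.

So suppose that I has a winning strategy $\tau_r$ in every $G_r$. We enumerate the nodes $u_0,u_1,\dots$ of a tree $S\leq_0T$. The node $u_0$ is the stem. Each later $u_k$ is a new immediate successor of an earlier node $s$, and a bookkeeping device makes every node serve as $s$ infinitely often.

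At stage $k$ consider all partial runs of the games $G_r$ that follow $\tau_r$, involve only nodes among $u_0,\dots,u_{k-1}$, and end with a move of I on a side whose current node is $s$. There are finitely many of them. Their last moves therefore have an intersection in $U_s$, and we choose $u_k=s\cat i$ with $i$ in this intersection.

Let $x,y\in[S]$ be distinct, with last common node $r$. List the nodes of $x$ and $y$ beyond $r$ in the order of the enumeration. By construction this is a legal run of $G_r$ against $\tau_r$, and both sides are named infinitely often. So $x$ and $y$ are inequivalent. Thus $S$ is independent, contrary to the assumption.
\end{proof}

\begin{lem}\label{proj}
For every shuffle $P$ in $T$ there is $S\leq T$ such that
\begin{enumerate}[(a)]
\item $[S]\subseteq\{z^0:z\in[P]\}$;
\item for every $S'\leq S$ there are $z,w\in[P]$ such that $z^0,w^0$ are distinct branches of $S'$ and $z^1=w^1$.
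\end{enumerate}
\end{lem}
\begin{proof}
For each node $s$ choose an infinite $A_s\subseteq\suc_T(s)$ almost contained in each of the countably many sets $\suc_P(p)\in U_s$ with $p^{d(p)}=s$. By (3), every $p\in P$ can be extended, by zero or more moves on side $1$, to some $\bar p\in P$ with $d(\bar p)=0$.

We define $S$ together with positions $\pi(s)\in P$ such that $\pi(s)^0=s$ and $d(\pi(s))=0$. The stem of $S$ is $\emptyset^0$, and $\pi(\emptyset^0)=\bar\emptyset$. Given $\pi(s)$, let
$$\suc_S(s)=A_s\cap\suc_P(\pi(s)),\qquad \pi(s\cat i)=\overline{\pi(s)\cat i}.$$
Along any $x\in[S]$ the positions $\pi(s)$ converge to some $z\in[P]$ with $z^0=x$. This proves (a).

Let $S'\leq S$ have stem $u$. Starting from $p=q=\pi(u)$, we extend $p$ and $q$ while keeping $p^0,q^0\in S'$ and $p^1=q^1$. Suppose one of them, say $p$, has side $0$. Almost all elements of $\suc_{S'}(p^0)\subseteq A_{p^0}$ are in $\suc_P(p)$, and we extend $p$ by one that has not been used before. If both have side $1$, we extend both by a common element of $\suc_P(p)\cap\suc_P(q)\in U_{p^1}$. By (3) the second case occurs infinitely often. So $p$ and $q$ converge to branches $z$ and $w$ as required in (b).
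\end{proof}

The two lemmas give the general criterion.

\begin{thm}\label{crit}
A Borel equivalence relation $F$ is totally canonized if and only if the following holds. Whenever $E\leq_BF$ is an equivalence relation on some $[T]$ and a shuffle lies in $E$, some $E$-class contains all branches of a Laver subtree of $T$.
\end{thm}
\begin{proof}
Sufficiency follows from Lemma \ref{dich}. Conversely, given a shuffle lying in $E$, take $S$ from Lemma \ref{proj}. In (b) we have $z^0Ez^1=w^1Ew^0$, so no subtree of $S$ is independent. If $F$ is totally canonized, some subtree of $S$ therefore lies in one class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ reduce $E$ to $E_\I$, and let $\nu$ and $\|\cdot\|$ witness that $\I$ is absorbing. Passing to a direct extension, we may assume that $T$ itself carries $a_s$ and $\ell$ as in Lemma \ref{normal}. We may also assume that $T$ has no independent subtree. Let $P$ be a shuffle lying in $E$.

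For nonempty $p\in P$, let $n(p)$ be the value of $\ell$ at the node created by the last move of $p$, and let $e(p)=a_{p^0}\sd a_{p^1}$. Given $z\in[P]$, write $p_k=z\res(k+1)$, $n_k=n(p_k)$ and $e_k=e(p_k)$.

For every $p$ we have $\lim_in(p\cat i)=\infty$. Hence, after deleting finitely many successors of each position, we may assume that for every $z\in[P]$ the numbers $n_k$ increase and $(n_k,e_k)_k$ is $\nu$-sparse. The ultrafilters are nonprincipal, so $P$ is still a shuffle.

\begin{claim}
For every $z\in[P]$ we have $\lim_j\|f(z^0)\sd a_{p_j^0}\|=0$.
\end{claim}
\noindent\emph{Proof of the Claim}. Fix $k$ and $d\in\{0,1\}$. The first move on side $d$ after $p_k$ creates an immediate successor of $p_k^d$, and the value of $\ell$ there is $n_{k'}$ for some $k'\geq k+1$. By Lemma \ref{normal},
\begin{equation}\label{window}
f(z^d)\cap n_{k+1}=a_{p_k^d}\cap n_{k+1}.
\end{equation}
So the trace of $(n_k,e_k)_k$ equals $(f(z^0)\sd f(z^1))\setminus n_0$, which is in $\I$. Hence the hulls satisfy $\|H_j\|\to0$.

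Now let $k\geq j$ and $m\in[n_k,n_{k+1})\setminus H_j$. For $j\leq i\leq k$ we have $m\geq n_i$, so $m\notin e_i$. That is, $a_{p_i^0}$ and $a_{p_i^1}$ agree at $m$. Consecutive positions have the same node on one of the two sides, so this common value does not depend on $i$. By (\ref{window}), $f(z^0)$ and $a_{p_j^0}$ agree at $m$. We have shown that
$$f(z^0)\sd a_{p_j^0}\subseteq H_j\cup n_j.$$
Finite sets are null for $\|\cdot\|$, and the claim follows.\qed
\medskip

Take $S$ as in Lemma \ref{proj}(a). For $x\in[S]$ let $g(x)=(\|f(x)\sd a_s\|)_s$, where $s$ ranges over the nodes of $T$. This is a Borel function, and $xEy$ implies $g(x)=g(y)$. Conversely, if $g(x)=g(y)$, then by the claim
$$\|f(x)\sd f(y)\|\leq2\inf_s\|f(x)\sd a_s\|=0,$$
so $xEy$. An application of Theorem \ref{smooth} to $g$ finishes the proof.
\end{proof}

We turn to examples. A submeasure $\mu$ is \emph{submodular} if $\mu(a\cup b)+\mu(a\cap b)\leq\mu(a)+\mu(b)$ for all $a,b$.

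\begin{prop}\label{submod}
Let $\mu$ be an lsc submeasure. Suppose that whenever $\mu(b)<\infty$ and $\varepsilon>0$, there is $n$ with
\begin{equation}\label{unif}
\mu(b\cup q)\leq\mu((b\cap n)\cup q)+\varepsilon\quad\text{for all }q\subseteq\omega.
\end{equation}
Then $\Fin(\mu)$ and $\Exh(\mu)$ are absorbing. The hypothesis holds if $\Fin(\mu)=\Exh(\mu)$, and it holds if $\mu$ is submodular.
\end{prop}
\begin{proof}
Write $b_k=e_k\setminus n_k$. Choose $\nu$ so that every $\nu$-sparse sequence has the following properties. If $\mu(b_k)=\infty$, then $\mu(b_k\cap n_{k+1})>k$. Otherwise (\ref{unif}) holds for $b_k$, $n_{k+1}$ and $\varepsilon=2^{-k}$.

Suppose that the trace $t$ has $\mu(t)<\infty$. Then for all large $j$ the second alternative applies to every $k\geq j$. In a finite union $b_j\cup\dots\cup b_K$, replace the sets $b_k$ one at a time by $b_k\cap n_{k+1}\subseteq t\setminus n_j$. Using (\ref{unif}) and then lower semicontinuity, we get
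$$\mu(H_j)\leq\mu(t\setminus n_j)+2^{1-j}.$$
So $H_j\in\Fin(\mu)$ for large $j$. If moreover $t\in\Exh(\mu)$, then $\|H_j\|_\mu\to0$.

For the last sentence, (\ref{unif}) always holds with $\mu(b\setminus n)$ in place of $\varepsilon$, and this tends to $0$ if $b\in\Exh(\mu)$. If $\mu$ is submodular, it holds with $\mu(b)-\mu(b\cap n)$ in place of $\varepsilon$, which also tends to $0$.
\end{proof}

By Theorem \ref{repr}, Doucha's theorem is thus a special case of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{block}]
Write $\|\cdot\|$ for $\|\cdot\|_\mu$. The implication (ii)$\Rightarrow$(i) is Theorem \ref{main}.

(iii)$\Rightarrow$(ii). Choose $\nu$ so that in a $\nu$-sparse sequence, for all $k$,
\begin{itemize}
\item $[n_k,n_{k+1})$ contains one of the intervals $I_n$;
\item $\mu(e_k\cap[n_k,n_{k+1}))\geq\min(k,\|e_k\|-2^{-k})$;
\item $\mu((e_j\cup\dots\cup e_k)\setminus n_{k+1})\leq\|e_j\cup\dots\cup e_k\|+2^{-k}$ for all $j\leq k$.
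\end{itemize}
Each requirement holds as soon as $n_{k+1}$ is large enough. Let $t$ be the trace and let $\|t\|<r<\infty$. By the second requirement $\limsup_k\|e_k\|\leq\|t\|$. So for all large $j$ we have $\|e_k\|\leq r$ whenever $k\geq j$. Now
$$H_j\subseteq t\cup\bigcup_{k\geq j}\big((e_j\cup\dots\cup e_k)\cap[n_{k+1},n_{k+2})\big).$$
By the third requirement, the $k$-th set in this union has submeasure at most $\gamma(r)+2^{-k}$. By the first, each $I_n$ meets at most two of these sets. Hence $\|H_j\|\leq r+2\gamma(r)$ for all large $j$. In the case of $\Fin(\mu)$ this bound is finite. In the case of $\Exh(\mu)$ and $t\in\I$ it can be made arbitrarily small.

(i)$\Rightarrow$(iii). Suppose that (iii) fails. In the case of $\Fin(\mu)$ take $r$ with $\gamma(r)=\infty$ and put $(r_i,R_i)=(r+1,i)$. In the case of $\Exh(\mu)$ take $\delta>0$ with $\gamma(r)>\delta$ for all $r$ and put $(r_i,R_i)=(2^{-i},\delta)$.

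For each $i$ there are finitely many sets $e$ with $\|e\|<r_i$ whose union $u_i$ has $\|u_i\|>R_i$. Shrinking them, which changes $u_i$ only finitely, we make them pairwise disjoint with $\mu(e)\leq r_i$. List all these sets as $e_0,e_1,\dots$, the $i$-th family being $\{e_k:k_i\leq k<k_{i+1}\}$. Let $a_k=e_0\sd\cdots\sd e_{k-1}$, so that $a_{k_i}\sd a_{k_{i+1}}=u_i$. Define a continuous $f:[T^\uparrow]\to2^\omega$ by
$$f(x)\cap I_n=a_{c_x(n)}\cap I_n,$$
and let $E$ be the pullback of $E_\I$ by $f$.

Let $S\leq T^\uparrow$. For $x,y$ as in Observation \ref{inter}(a), the set $(f(x)\sd f(y))\cap I_n$ is contained in $e_k$, where $k=\min(c_x(n),c_y(n))$ tends to infinity with $n$. So $xEy$. Next apply Observation \ref{inter}(b) with $N_i=\{n:\mu_n(u_i\cap I_n)>R_i\}$. For the resulting branches, $f(x)\sd f(y)$ agrees with $u_i$ on $I_{m_i}$ for all large $i$, so they are inequivalent. Hence $E\res[S]$ is neither the identity nor the full relation.
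\end{proof}

Here are some instances. In the last three, $|I_n|=2^n$.
\begin{itemize}
\item The trace of the null ideal is $\Exh(\mu)$ on $2^{<\omega}$, where $\mu(a)$ is the Lebesgue measure of the open set generated by $a$. This $\mu$ is submodular, so the ideal is absorbing.
\item For $\mu_n(a)=\log_2(1+|a|)/(n+1)$, the ideal $\Exh(\mu)$ is of the kind considered by Louveau and Veli\v{c}kovi\'c \cite{LV}. It is absorbing, since $\gamma(r)\leq r$ whenever $\mu_n(a\cup b)\leq\max(\mu_n(a),\mu_n(b))+o(1)$ uniformly in $a,b$.
\item For $\mu_n(a)=\log(1+|a|)/\log(n+2)$, the ideal $\Fin(\mu)$ is the polynomial growth ideal. It is absorbing for the same reason.
\item For $\mu_n(a)=2^{-n}|a|$, the ideal $\Exh(\mu)$ is the density zero ideal. Here $\gamma\equiv1$, so total canonization fails.
\end{itemize}
The first two are tall analytic $P$-ideals that are not $F_\sigma$. By standard results (see \cite{Ka}), their equivalence relations are turbulent and lie above $E_0^\omega$. So they are neither classifiable by countable structures nor reducible to an $F_\sigma$ relation, and neither of the earlier theorems quoted in the introduction applies to them.

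\section{Corollaries}
The Friedman--Stanley jump $F^+$ relates two sequences if they meet the same $F$-classes.

\begin{thm}\label{closure}
Let $F$ and $F_n$, $n\in\omega$, be totally canonized. Then so are $\prod_nF_n$ and $F^+$, and so is $\bigcup_nF_n$ if the $F_n$ increase.
\end{thm}
\begin{proof}
We first note that if $P$ is a shuffle and $[P]$ is covered by Borel sets $B_n$, then some $B_n$ contains all branches of a large subtree of $P$. Otherwise Fact \ref{ultra} gives, for all $p$ and $n$, a large tree $P^{p,n}$ with stem $p$ missing $B_n$. One then recursively builds a branch $z$ belonging to $[P^{z\res n,n}]$ for every $n$, which is absurd. A large subtree of $P$, read from its stem onwards, is again a shuffle. Together with Theorem \ref{crit}, this settles the case of unions.

Now let $E$ be the pullback of $\prod_nF_n$, or of $F^+$, by a Borel map $(f_n)_n$ on $[T]$, and assume that $T$ has no independent subtree. Let $E_n$ be the pullback of $F_n$, respectively $F$, by $f_n$.

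We claim that every $T'\leq T$ has a subtree inside one $E_n$-class. For products, $E\subseteq E_n$, so no subtree is independent for $E_n$, and the claim follows. For jumps, take a shuffle in $T'$ lying in $E$. By the first paragraph we may assume that for one fixed $m$ all its branches $z$ satisfy $f_n(z^0)Ff_m(z^1)$. Lemma \ref{proj}(b) then gives $S\leq T'$ with no $E_n$-independent subtree, and the claim follows again.

Next, every $T'\leq T$ has a direct extension meeting only countably many $E_n$-classes. Call a node $s$ good if this holds for $T'_s$. A node with infinitely many good immediate successors is good. If the stem were not good, we would therefore get a Laver subtree with no good nodes, contradicting the claim.

Apply this, for $n=0,1,\dots$ in turn, above each node lying $n$ levels over the stem. We obtain $S\leq_0T$ on which every $E_n$ has countably many classes. Then $E\res[S]$ is smooth in both cases, and Theorem \ref{smooth} applies.
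\end{proof}

For example, let $\I=\Fin\times\Fin$ consist of the subsets of $\omega\times\omega$ with finitely many infinite columns. Then $E_\I$ is an increasing union of relations reducible to $E_0^\omega$, so it is totally canonized. However, $\I$ is not absorbing. If $e_k$ is the $k$-th column, then the trace is in $\I$, and so is the complement of every hull.

The next theorem gives two orbit equivalence relations for which Doucha's theorem fails. As usual, $uE_Xv$ means $u-v\in X$ for a sequence space $X\subseteq\mathbb R^\omega$.

\begin{thm}\label{czero}
\emph{}
\begin{enumerate}[(a)]
\item Up to bireducibility, $E_{c_0}$ is in the spectrum of the Laver ideal.
\item The orbit equivalence relation of the Banach space $\ell_1(c_0)$, acting on $(c_0)^\omega$ by translation, is $F_\sigma$ and is not totally canonized.
\end{enumerate}
\end{thm}
\begin{proof}
(a) On $[T^\uparrow]$ let $xDy$ if $\log(1+c_x)-\log(1+c_y)\in c_0$. Clearly $D\leq_BE_{c_0}$. Given $S\leq T^\uparrow$, we show that $E_{c_0}\leq_BD\res[S]$.

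Fix a node of $S$ of length $L\geq1$ and put $L_n=2^nL$. For $t\in\prod_n\{0,\dots,L_n\}$ we build $x_t\in[S]$ above this node. Stage $n$ extends a node of length $L_n$ depending on $t\res n$ to a node of length $2L_n$ depending on $t\res(n+1)$. The stage has $2L_n$ rounds. For $1\leq j\leq L_n$, the node receives one new entry in round $j$ if $j\leq t(n)$, and in round $L_n+j$ otherwise. Only finitely many nodes are involved in a round, so we can take all new entries above those of all earlier rounds.

As $m$ ranges from the least entry of stage $n$ to just below the least entry of stage $n+1$, we have $L_n\leq c_{x_t}(m)\leq2L_n$. The maximum of $|c_{x_t}(m)-c_{x_{t'}}(m)|$ over this range differs from $|t(n)-t'(n)|$ by at most $1$. Hence
$$x_tDx_{t'}\iff |t(n)-t'(n)|/L_n\to0.$$
Finally, $E_{c_0}$ reduces to the relation on the right. Replace $u\in\mathbb R^\omega$ by the family $\max(0,\min(1,u(n)-j))$, for $n\in\omega$ and $j\in\mathbb Z$, enumerated in type $\omega$. Then multiply its $n$-th term by $L_n$ and round down.

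(b) The relation is given by $\sum_i\|u_i-v_i\|_\infty<\infty$, so it is $F_\sigma$. For $x\in[T^\uparrow]$ define $f(x)_i\in c_0$ by
$$f(x)_i(n)=2^{-i}\,|\{k\in[2^i,2^{i+1}):x(k)>n\}|.$$
For the pair in Observation \ref{inter}(a), $\|f(x)_i-f(y)_i\|_\infty\leq2^{-i}$ for all $i$. For the pair in Observation \ref{inter}(b), with $k_i=2^i$ and $N_i=\omega$, this norm is $1$ for all large $i$. So the pullback is neither the identity nor full on any Laver subtree.
\end{proof}

This determines how far the case of $E_{\ell_p}$ in \cite{Do} extends among unconditional sequence spaces.

\begin{cor}
Let $X\subseteq\mathbb R^\omega$ be a Banach space in which the unit vectors $v_n$ form an unconditional basis. Then $E_X$ is totally canonized if and only if $X$ contains no copy of $c_0$.
\end{cor}
\begin{proof}
We may assume that the basis is normalized and $1$-unconditional. We use two classical facts from \cite[Chapter 1]{LT}. If $X$ contains $c_0$, some block sequence $(b_n)$ is equivalent to the basis of $c_0$. Otherwise the basis is boundedly complete.

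In the first case the coordinatewise sum $u\mapsto\sum_nu(n)b_n$ reduces $E_{c_0}$ to $E_X$, and Theorem \ref{czero} applies. In the second case, for $a\subseteq\omega\times\mathbb Z$ with sections $a_n$, let $\mu(a)=\sup_N\|\sum_{n<N}2^{-n}|a_n|v_n\|$, or $\infty$ if some section is infinite. This is an lsc submeasure with $\Fin(\mu)=\Exh(\mu)$, and $u\mapsto\{(n,j):j\leq2^nu(n)\}$ reduces $E_X$ to $E_{\Fin(\mu)}$.
\end{proof}

We finish with the Silver dichotomy, with no assumption beyond ZFC.

\begin{thm}[Silver dichotomy]\label{silver}
Let $\I$ be an $F_\sigma$ ideal or an analytic $P$-ideal such that $E_\I$ is totally canonized, for instance an $F_\sigma$ $P$-ideal. Let $E\leq_BE_\I$ be an equivalence relation on $\omega^\omega$. Then either countably many $E$-classes cover $\omega^\omega$ up to a set in the Laver ideal, or some Laver tree is independent for $E$.
\end{thm}

The new ingredient is the following condensation argument. The set $Z$ in it need not be definable.

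\begin{lem}\label{guide}
Let $A\subseteq\omega^\omega\times2^\omega$ be Borel and let $R\subseteq2^\omega\times2^\omega$ be $G_\delta$. Let $Z\subseteq2^\omega$ be uncountable, with $(z,z')\in R$ for all distinct $z,z'\in Z$. Suppose that for each $z\in Z$ the section $\{x:(x,z)\in A\}$ contains all branches of a Laver tree. Then there are a Laver tree $S$ and a map $\zeta:[S]\to2^\omega$ such that $(x,\zeta(x))\in A$ for all $x\in[S]$, and $(\zeta(x),\zeta(y))\in R$ whenever $x\neq y$.
\end{lem}
\begin{proof}
Write $R$ as the intersection of decreasing open sets $R_k$. Write $A$ as the one-to-one projection of a closed set $C\subseteq\omega^\omega\times2^\omega\times\omega^\omega$. For $z\in Z$ take a Laver tree $T^z$ whose branches lie in the section at $z$. Let $w^z$ be the Borel function on $[T^z]$ with $(x,z,w^z(x))\in C$. By Lemma \ref{normal}, and since $\omega^\omega$ embeds in $2^\omega$, we may assume that $w^z$ is continuous.

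For finite sequences $u,\sigma,\tau$, let $Z(u,\sigma,\tau)$ be the set of $z\in Z$ such that $u$ is a node of $T^z$, $\sigma\subseteq z$, and $\tau\subseteq w^z(x)$ for all $x\in[T^z_u]$. After removing countably many points from $Z$, each of these sets is empty or uncountable.

We enumerate the nodes $u_0,u_1,\dots$ of $S$ with the same bookkeeping as in Lemma \ref{dich}. We also choose integers $n_0<n_1<\dots$, finite sequences $\tau(u_k)$ and \emph{guides} $z(u_k)\in Z(u_k,\emptyset,\tau(u_k))$. To start, let $z(u_0)\in Z$ be arbitrary, let $u_0$ be the stem of $T^{z(u_0)}$, and put $\tau(u_0)=\emptyset$ and $n_0=0$. At stage $k$ the bookkeeping gives an earlier node $s$. Let $u_k$ be a new immediate successor of $s$ in $T^{z(s)}$. There are two cases.
\begin{itemize}
\item Some proper extension $\tau$ of $\tau(s)$ has $z(s)\in Z(u_k,z(s)\res n_{k-1},\tau)$. Then we call $u_k$ a \emph{switch} and put $\tau(u_k)=\tau$. The set just mentioned is uncountable, and we pick $z(u_k)$ in it, different from all earlier guides. Choose $n_k>n_{k-1}$ so that, for all $j<k$, every pair extending $(z(u_k)\res n_k,\,z(u_j)\res n_k)$ is in $R_k$.
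\item There is no such $\tau$. Then put $z(u_k)=z(s)$, $\tau(u_k)=\tau(s)$ and $n_k=n_{k-1}+1$.
\end{itemize}

Every $x\in[S]$ passes through infinitely many switches. Otherwise its guide is eventually a fixed $z$, so $x\in[T^z]$, and the continuity of $w^z$ at $x$ forces another switch. Hence the sequences $\tau(u)$ along $x$ converge to some $w\in\omega^\omega$.

The guides along $x$ also converge, to a point $\zeta(x)$. Indeed, if $v$ is the longest node of $x$ among $u_0,\dots,u_k$, then all later guides along $x$ agree with $z(v)$ below $n_k$. Since $C$ is closed, $(x,\zeta(x),w)\in C$, and so $(x,\zeta(x))\in A$.

Let $x\neq y$. Infinitely many switches $u_k$ lie on $x$ but not on $y$. For each of them, $\zeta(x)$ extends $z(u_k)\res n_k$ and $\zeta(y)$ extends $z(u_j)\res n_k$ for some $j<k$. Thus $(\zeta(x),\zeta(y))\in R_k$ for infinitely many $k$, and therefore $(\zeta(x),\zeta(y))\in R$.
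\end{proof}

\begin{proof}[Proof of Theorem \ref{silver}]
Let $f$ be the reduction. Suppose first that only countably many $E$-classes are outside the Laver ideal. If the Borel complement of their union is in the ideal, we are done. Otherwise this complement contains all branches of a Laver tree. No subtree of it lies in one class, so by total canonization some subtree is independent.

Now suppose that uncountably many classes are outside the ideal. Let $Z$ consist of one value of $f$ from each of them, and let $A=\{(x,z):f(x)E_\I z\}$. Whenever Lemma \ref{guide} applies to $A$ with some $R$ disjoint from $E_\I$, the tree that it gives is independent. If $\I$ is $F_\sigma$, we take the complement of $E_\I$ as $R$.

Let $\I=\Exh(\mu)$. If for some $\delta>0$ an uncountable subset of $Z$ has $\|z\sd z'\|_\mu>\delta$ for all its distinct elements, we use this subset and the $G_\delta$ set
$$R=\{(z,z'):\forall n\ \mu((z\sd z')\setminus n)>\delta\}.$$
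Otherwise, taking maximal separated subsets for $\delta=1,\frac12,\frac13,\dots$, we find a countable $B\subseteq Z$ with $\inf_{b\in B}\|z\sd b\|_\mu=0$ for all $z\in Z$. The Borel map $g(a)=(\|a\sd b\|_\mu)_{b\in B}$ is then $E_\I$-invariant and injective on $Z$. Code its values in $2^\omega$. Apply Lemma \ref{guide} to the graph of $g\circ f$, the relation $\neq$ and the set $g[Z]$. We get a Laver tree on whose branches $g\circ f$ is injective, and this tree is independent.
\end{proof}

The set-theoretic assumption can therefore also be dropped from \cite[Corollary 3.3]{Do}.

\begin{cor}
Let $E$ be as in Theorem \ref{silver}. If some set of pairwise inequivalent points, definable or not, is outside the Laver ideal, then some Laver tree is independent for $E$.
\end{cor}
\begin{proof}
Under the first alternative of Theorem \ref{silver}, such a set would be the union of a countable set and a set in the ideal.
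\end{proof}

\end{document}
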